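\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\UST}{\mathrm{UST}}

\title{Monotone limits as factors of iid, through Borel--Cantelli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Tim\'ar's theorem that compatible monotone limits on invariantly amenable unimodular random graphs are factors of iid. One round of independent coin tosses gives every vertex a height, and the sample is built by inserting the vertices in order of height. The two Borel--Cantelli lemmas replace the factor of iid exhaustion lemma on which the original proof rests.
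\end{abstract}

\section{Introduction}

Place independent uniform labels on the vertices of a graph. A random subgraph is a factor of iid if it can be computed from these labels by a measurable rule that treats all vertices alike. Many random subgraphs are defined as weak limits of measures on finite graphs, and such a definition does not come with a rule of this kind. For the Wired Uniform Spanning Forest of a transient graph, cycle popping supplies one \cite{BLPS,ARS}. Angel, Ray and Spinka asked what happens on recurrent graphs \cite[Question 6.1]{ARS}. Tim\'ar \cite{T} answered them by means of the following general theorem, whose hypothesis is recalled in Definition \ref{monotone}.

\begin{theorem}[{\cite[Theorem 4]{T}}]\label{main}
On an invariantly amenable unimodular random graph, every compatible monotone limit is a factor of iid.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{T}}]\label{recurrent}
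The Uniform Spanning Forest of an almost surely recurrent unimodular random graph is a factor of iid.
\end{theorem}

We reprove both, with no assumption on the degrees beyond local finiteness. The coding has three steps.
\begin{enumerate}
\item Keep each finite connected set independently, with the probability that it occurs as a component in a given hyperfinite exhaustion.
\item Let the height of a vertex be the size of the largest kept set that has it on its boundary.
\item Insert the vertices in order of height, updating the sample by a monotone coupling each time.
\end{enumerate}

The proof in \cite{T} starts from a lemma, imported from earlier work, which says that a hyperfinite exhaustion can be chosen as a factor of iid. It then couples consecutive levels of this exhaustion, with fresh labels at each level and an equivariant rule for each tuple of finite graphs. The idea of obtaining convergence from monotone couplings is Tim\'ar's, and we retain it. Here it becomes a recursion on finite ordered graphs, which have no symmetries to respect, and steps 1 and 2 do all the work of the imported lemma.

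Selecting sets independently, with weights given by component probabilities, is an idea of Schramm \cite{Sch}. He works with bounded degrees and at a single scale, where he has to inflate the weights by a logarithmic factor and estimate the set left uncovered. Our observation is that no such estimates are needed if all scales are tossed at once: every vertex then lies in infinitely many kept sets, but on the boundary of only finitely many.

OpenAI \cite{O} has recently shown, by stochastic localization, that the Free Uniform Spanning Forest is a factor of iid on every locally finite connected simple graph. That result contains Theorem \ref{recurrent}. It does not give Theorem \ref{main}, since it relies on a covariance bound under external fields which is not among the hypotheses here. The paper \cite{T} also has separate theorems on finitary codings, which we do not revisit.

Section \ref{s.def} fixes the terminology, Section \ref{s.heights} constructs the heights, and Section \ref{s.limits} proves the two theorems.

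\section{Definitions}\label{s.def}

Graphs are simple and locally finite, and $G=(V,E)$ is connected. Functions of rooted or decorated graphs are always Borel and invariant under isomorphisms. A random rooted graph $(G,o)$, possibly decorated, is a {\it unimodular random graph (URG)} if it obeys the Mass Transport Principle (MTP),
$$\E\sum_{x\in V}f(G,o,x)=\E\sum_{x\in V}f(G,x,o)\qquad\text{for all }f\ge 0;$$
see \cite{AL}. A property that holds almost surely at the root then holds almost surely at every vertex: let each vertex where it fails send unit mass to all vertices.

A {\it hyperfinite exhaustion} is an increasing sequence of subgraphs $\Gamma_n$, jointly unimodular with $G$, such that all components of each $\Gamma_n$ are finite and any two vertices are in the same component for all large $n$. A URG that has one is {\it invariantly amenable}. (In \cite{T} the $\Gamma_n$ are induced subgraphs with union $G$, which is a special case.)

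By a random subgraph we mean a random subset of $V\cup E$; this covers both site and bond models. A random subgraph or labelling is a {\it factor of iid (fiid)} if its conditional law given $G$ is that of $\phi(G,X)$, where $X=(X_v)_{v\in V}$ are iid uniform $[0,1]$ labels and $\phi$ is a Borel rule that commutes with isomorphisms and does not use the root. Splitting binary digits, we may assume that each vertex $v$ carries independent uniform labels
$$\xi_v,\qquad Y_v(1),Y_v(2),\ldots,\qquad U_v .$$
The $\xi_v$ are almost surely distinct, and serve to break ties.

For random subsets of a finite set, $\nu\succeq\nu'$ denotes stochastic domination. By Strassen's theorem \cite{St}, it is equivalent to the existence of a coupling in which the $\nu$-sample contains the $\nu'$-sample.

The letter $K$ always denotes a finite nonempty connected set of vertices of $G$, and $\partial K$ is the set of vertices of $K$ with a neighbor outside $K$. For $h:V\to\mathbb N$, we write $G[h\le n]$ for the subgraph induced by $\{v:h(v)\le n\}$.

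\section{Heights from independent coins}\label{s.heights}

In this section $G$ is an invariantly amenable URG. Amenability and unimodularity enter the proof only through the next lemma.

\begin{lemma}\label{weights}
There is a function $w(K)=w(G,K)\in[0,1]$ such that almost surely, if $G$ is infinite, then every vertex $v$ satisfies
\begin{equation}\label{sums}
\sum_{K:\,v\in K}w(K)=\infty\qquad\text{and}\qquad\sum_{K:\,v\in\partial K}w(K)<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Take a hyperfinite exhaustion. The root and its neighbors eventually share a component, so the probability that $o$ is on the boundary of a component of $\Gamma_n$ tends to $0$. Pass to a subsequence along which these probabilities are summable, and let $\calC$ be the family of vertex sets of all components of all the $\Gamma_n$. Then
\begin{equation}\label{family}
|\{K\in\calC:o\in K\}|=\infty\ \text{ if $G$ is infinite},\qquad \E\,|\{K\in\calC:o\in\partial K\}|<\infty .
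\end{equation}

We let $w(K)$ be the probability, given $G$, that $K\in\calC$. To make this precise and independent of the root, define two measures on isomorphism classes of pairs $(G,K)$ by
$$\int g\,d\alpha=\E\sum_{K\ni o,\ K\in\calC}\frac{g(G,K)}{|K|},\qquad \int g\,d\beta=\E\sum_{K\ni o}\frac{g(G,K)}{|K|}.$$
Clearly $\alpha\le\beta$. Also $\beta$ is $\sigma$-finite, since bounding $|K|$ and the degrees in $K$ bounds the number of terms. Put $w=d\alpha/d\beta\in[0,1]$. For any $f=f(G,v,K)\ge0$, with $g(G,K)=\sum_{v\in K}f(G,v,K)$, we get
\begin{equation}\label{same}
\E\sum_{K\ni o,\ K\in\calC}f(G,o,K)=\int g\,d\alpha=\int gw\,d\beta=\E\sum_{K\ni o}w(K)f(G,o,K).
\end{equation}
The outer equalities are the MTP: for each $K\ni x$, the vertex $x$ divides the mass $\one_{K\in\calC}f(G,x,K)$, respectively $w(K)f(G,x,K)$, equally among the vertices of $K$.

Taking $f=\one_{o\in\partial K}$ in \eqref{same} shows that the second sum in \eqref{sums} has finite mean at the root. Next, let $f$ be the indicator of the event that $G$ is infinite and $\sum_{K\ni o}w(K)\le M$. The right side of \eqref{same} is at most $M$, so by \eqref{family} this event is null for every $M$. Thus \eqref{sums} holds at the root, and hence everywhere.
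\end{proof}

\begin{example}
On $\Z^d$ one can write down such weights directly: give each cube of side $n$ the weight $n^{-d-1}$, and all other sets weight $0$. The first sum in \eqref{sums} is $\sum 1/n$, and the second is at most $2d\sum 1/n^2$.
\end{example}

\begin{lemma}\label{heights}
There is an fiid $h:V\to\mathbb N$, using only the labels $\xi$ and $Y$, such that almost surely all components of every $G[h\le n]$ are finite.
\end{lemma}

\begin{proof}
Keep each $K$ independently with probability $w(K)$. These coins can be read from the labels. Namely, let $v$ be the vertex of $K$ with the least $\xi$, list $V$ as $v_0,v_1,\ldots$ by distance from $v$ with ties broken by $\xi$, and keep $K$ if $Y_v\bigl(\sum_{v_i\in K}2^i\bigr)<w(K)$. Given $\xi$, different sets use different labels. Define
$$h(v)=\max\{|K|: K\text{ is kept and }v\in\partial K\},\qquad\max\emptyset=0 .$$

For finite $G$ there is nothing to prove, so assume \eqref{sums}. By the first Borel--Cantelli lemma, every $h(v)$ is finite. By the second, every $v$ lies in infinitely many kept sets. Only finitely many connected sets of size at most $n$ contain $v$, so $v$ lies in a kept set $K$ with $|K|>n$. All vertices of $\partial K$ have height greater than $n$, so no path from $v$ in $G[h\le n]$ can leave $K$.
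\end{proof}

\section{Monotone limits as factors of iid}\label{s.limits}

\begin{definition}[\cite{T}]\label{monotone}
A random subgraph of $G$, with conditional law $\mu_G$, is a {\it compatible monotone decreasing limit} if there are laws $\mu_H$ on subgraphs of the finite connected graphs $H$ with these properties:
\begin{enumerate}
\item[(i)] $\mu_{G_n}\to\mu_G$ weakly along every exhaustion of $G$ by finite connected subgraphs $G_n$;
\item[(ii)] $\bigotimes_i\mu_{H_i}\succeq\mu_H|_{\bigcup_i H_i}$ for all vertex-disjoint connected subgraphs $H_1,\ldots,H_k$ of $H$;
\item[(iii)] every isomorphism $H\to H'$ carries $\mu_H$ to $\mu_{H'}$.
\end{enumerate}
Reversing the domination in (ii) defines an {\it increasing} limit. A {\it compatible monotone limit} is a limit of either kind.
\end{definition}

\begin{example}[\cite{T}]\label{fusf}
The Free Uniform Spanning Forest (FUSF) is a decreasing limit, with $\mu_H=\UST(H)$ the uniform spanning tree. Only (ii) needs an argument. Extend $\bigcup H_i$ to a connected subgraph $H'$ of $H$ in which all the added edges are bridges. Then $\UST(H')$ restricts to $\bigotimes\UST(H_i)$ on $\bigcup H_i$. Now use that $\UST(H')\succeq\UST(H)|_{H'}$ for any connected subgraph $H'$ of $H$, a standard consequence of the Feder--Mihail theorem \cite{FM}; see \cite[Sections 4 and 5]{BLPS}.
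\end{example}

For disconnected $H$, let $\mu_H$ be the product of the laws on its components. Call $H$ {\it ordered} if its vertices are linearly ordered. Its {\it initial segments} are the subgraphs induced by the first $j$ vertices, $j\ge0$. Subgraphs inherit the order and the labels.

\begin{lemma}\label{sampler}
Assume (ii) and (iii). Each finite ordered graph $H$ has a subgraph $F_H$, given by a Borel function of $(U_v)_{v\in V(H)}$ that commutes with order-preserving isomorphisms, such that
\begin{enumerate}
\item[(a)] $F_H$ has law $\mu_H$, and is the union of the $F_D$ over the components $D$ of $H$;
\item[(b)] $F_H\cap H'\subseteq F_{H'}$ for every initial segment $H'$ of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of vertices, starting with $F_\emptyset=\emptyset$. Let $v$ be the last vertex of $H$. It is enough to verify (b) for $H'=H-v$. If $H$ is disconnected, take the union of the $F_D$. These use disjoint sets of labels, so (a) holds, and (b) is inherited from the component of $v$.

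If $H$ is connected, apply (ii) to the components of $H-v$. This gives a coupling of $\eta\sim\mu_{H-v}$ and $\zeta\sim\mu_H$ with $\zeta\cap(H-v)\subseteq\eta$. Use $U_v$ to sample $F_H$ from the conditional law of $\zeta$ given $\eta=F_{H-v}$. Since $F_{H-v}$ has law $\mu_{H-v}$ and does not use $U_v$, both (a) and (b) hold. Ordered graphs have no nontrivial automorphisms, so by (iii) we may make these choices once for each of the countably many isomorphism types.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Taking complements, we may assume that the limit is decreasing. Take $h$ from Lemma \ref{heights}, and order $V$ by height, with ties broken by $\xi$. Let $\omega_n$ be the union of the $F_D$ over the components $D$ of $G[h\le n]$, all of which are finite.

Each such $D$ lies in a component $D'$ of $G[h\le n+1]$, and is a component of the initial segment $D'[h\le n]$. So $\omega_{n+1}\cap D\subseteq\omega_n$ by Lemma \ref{sampler}. Every vertex and edge belongs to $G[h\le n]$ from some $n$ on, and its indicator in $\omega_n$ is nonincreasing from then on. Hence $\omega=\lim_n\omega_n$ exists. It is a Borel, equivariant function of the labelled graph, and does not use the root.

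To find its law, condition on $G$, $\xi$ and $Y$. This fixes the heights and the order, and leaves the $U_v$ iid. The components $D_n$ of $o$ in $G[h\le n]$, for $n\ge h(o)$, exhaust $G$, and $\omega_n\cap D_n$ has law $\mu_{D_n}$. By (i), $\omega$ has law $\mu_G$.
\end{proof}

\begin{corollary}
The FUSF is an fiid on every invariantly amenable URG, and on every almost surely recurrent URG. In particular, Theorem \ref{recurrent} holds.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{main} applied to Example \ref{fusf}. For the second, we recall why a recurrent URG is invariantly amenable. On a recurrent graph the free and wired forests agree and form a single spanning tree $T$ \cite[Section 5]{BLPS}. This tree is recurrent by Rayleigh monotonicity, and Bernoulli percolation with parameter less than $1$ on a recurrent tree has only finite clusters \cite{L}. Put independent uniform marks on the edges of $T$, and let $\Gamma_n$ consist of $V$ and the edges with mark at most $1-1/n$. The law of this sequence given $G$ is equivariant and does not involve the root, so it is jointly unimodular with $G$. It is therefore a hyperfinite exhaustion.
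\end{proof}

\begin{remark}
Condition (ii) was used only for the components left after deleting one vertex. Moreover, the proof is unchanged if each vertex of $H$ is marked with its degree in $G$ and $\mu_H$ may depend on these marks, because there are still only countably many isomorphism types. This accommodates the examples of \cite{T} that have wired, plus or minus boundary conditions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} D. Aldous and R. Lyons, Processes on unimodular random networks, {\it Electron. J. Probab.} {\bf 12} (2007), 1454--1508.

\bibitem{ARS} O. Angel, G. Ray and Y. Spinka, Uniform even subgraphs and graphical representations of Ising as factors of i.i.d., arXiv:2112.03228.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Uniform spanning forests, {\it Ann. Probab.} {\bf 29} (2001), 1--65.

\bibitem{FM} T. Feder and M. Mihail, Balanced matroids, {\it Proc. 24th ACM Symposium on Theory of Computing} (1992), 26--38.

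\bibitem{L} R. Lyons, Random walks and percolation on trees, {\it Ann. Probab.} {\bf 18} (1990), 931--958.

\bibitem{O} OpenAI, The free uniform spanning forest is a factor of IID, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Sch} O. Schramm, Hyperfinite graph limits, {\it Electron. Res. Announc. Math. Sci.} {\bf 15} (2008), 17--23.

\bibitem{St} V. Strassen, The existence of probability measures with given marginals, {\it Ann. Math. Statist.} {\bf 36} (1965), 423--439.

\bibitem{T} \'A. Tim\'ar, Factor of iid's through stochastic domination, arXiv:2306.15120.

\end{thebibliography}

\end{document}
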